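\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\del}[1]{\partial_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\AND}{\quad\text{and}\quad}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1:}}

\begin{document}

\title{A characteristic viewpoint on the bounded weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliynyk and Olvera-Santamar\'ia proved that a system of semilinear wave
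equations in $3+1$ dimensions has small data solutions on a neighborhood of
spatial infinity whenever the small solutions of its asymptotic equation stay
bounded. We give a short proof of their theorem in Minkowski coordinates. It
consists of an energy estimate, commuted with rotations only, and one
integration along each radial null direction. Neither a conformal
compactification nor the existence theory for Fuchsian systems is needed. The
proof admits a larger class of data, and it replaces the power loss in the
decay estimate by a logarithm, which is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of the global existence theorem of
Oliynyk and Olvera-Santamar\'ia \cite{OO} for the systems
\begin{equation}\label{wave}
\Box u=F(\partial u),\qquad
F^K(\partial u)=a^{K\mu\nu}_{IJ}\del{\mu}u^I\del{\nu}u^J.
\end{equation}
Here $u=(u^1,\dots,u^N)$ is a function of $(t,x)\in\Rbb\times\Rbb^3$,
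$\Box=-\del{t}^2+\Delta$, $\partial u=(\del{t}u,\nabla u)$, and the
$a^{K\mu\nu}_{IJ}$ are constants. We write
\begin{equation*}
r=|x|,\qquad \omega=x/r\AND q=r-t.
\end{equation*}
The outgoing null one-form $-dt+dr$ has components $L=(-1,\omega)$. It
determines the quadratic maps $Q_\omega(\xi)=F(L\otimes\xi)$ of $\Rbb^N$, and
with them H\"ormander's \textit{asymptotic equation} \cite{Hormander}
\begin{equation}\label{asymp}
\frac{d\xi}{ds}=Q_\omega(\xi).
\end{equation}

\begin{Def}\label{bwnc}
The \textit{bounded weak null condition} holds if there are $R_0,C_0>0$ such
that, for every $\omega\in\Sbb^2$, each solution of \eqref{asymp} with
$|\xi(0)|<R_0$ exists and obeys $|\xi(s)|\leq C_0$ for all $s\geq0$.
\end{Def}

This is the hypothesis of \cite{OO}.\footnote{There the equation is written as
$(2-\tau)\del{\tau}\xi=-2c\tau^{-1}Q_\omega(\xi)$, $0<\tau\leq1$, where
$c=\chi(\rho)\rho^m$ is independent of $\tau$ and positive in the physical
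region. The substitution $s=c\log((2-\tau)/\tau)$ gives \eqref{asymp}. Numbered
references to \cite{OO} are to the arXiv version.} For $r_0>0$, we pose data on
$\Sigma_{r_0}=\{r>1/r_0\}$ and solve on its future domain of dependence
\begin{equation*}
M_{r_0}=\{\,(t,x)\;|\;0\leq t<r-1/r_0\,\}.
\end{equation*}
In informal terms, the result is the following. The precise statements are
Theorem \ref{existthm} and Corollary \ref{existcor}.

\begin{thm}\label{informalthm}
Assume the bounded weak null condition, and let $r_0,z>0$. For all sufficiently
small data $(v,w)$ on $\Sigma_{r_0}$, compactly supported or not, the system
\eqref{wave} has a unique solution $u\in C^2(M_{r_0})$ with
$(u,\del{t}u)|_{t=0}=(v,w)$, and
\begin{equation}\label{decay}
|u|\lesssim\frac1r\Bigl(1+\log\frac{r}{r-t}\Bigr)
\lesssim\frac{r}{r^2-t^2}\Bigl(1-\frac tr\Bigr)^{1-z}
\quad\text{in $M_{r_0}$.}
\end{equation}
\end{thm}

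With the last expression in \eqref{decay} as the bound, this is
\cite[Theorem 1.2]{OO}. Its precise version, \cite[Corollary 4.3]{OO}, also
records estimates for an auxiliary first order system. We do not need that
system, but we prove those estimates in Appendix \ref{extended} so that the
whole statement is recovered.

\subsection{Examples}
The null condition of Klainerman \cite{Klainerman} and Christodoulou
\cite{Christodoulou} is the case $Q_\omega=0$. More generally, Condition (H) of
\cite{KMS} asks that $\xi\cdot A(\omega)Q_\omega(\xi)=0$ for a continuous
family of symmetric positive definite matrices $A(\omega)$. Then
\eqref{asymp} conserves $\xi\cdot A(\omega)\xi$, so Definition \ref{bwnc} is
met. The rigid body systems of \cite{Keir2} are of this kind.

\subsection{Prior and related works}
The weak null condition is due to Lindblad and Rodnianski \cite{LR1}.
Katayama, Matoba and Sunagawa \cite{KMS} proved global existence under
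Condition (H) for small, compactly supported data. Keir \cite{Keir2}, building
on \cite{Keir1}, treated quasilinear systems to the future of a truncated
outgoing cone. He assumed that the solutions of the asymptotic equation are
bounded and that they remain so under exponentially decaying forcing.

The proof in \cite{OO} assumes boundedness only. It transfers \eqref{wave} to
the cylinder at spatial infinity and extends a first order reduction to a closed
manifold. It then couples a differentiated system, a projected system and an
equation conjugated by the flow of \eqref{asymp}, which requires bounds on the
higher derivatives of that flow. Finally, it applies an adaptation of the
Fuchsian existence theorem of \cite{BOO}. The same method is used inside the
light cone in \cite{Olvera}. We know of no other proof of the theorem of
\cite{OO}.

\subsection{The characteristic method}
We bootstrap the single quantity $rq|\partial u|$. While it is small, the
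energy of the first four angular derivatives of $u$ grows slowly. The flux of
this energy through an incoming cone shows that $u$ and two of its angular
derivatives decay like $r^{-1/4}$. This crude rate lets us regard \eqref{wave}
as a wave equation for $ru$ in $1+1$ dimensions. Integrating along incoming
rays controls $(\del{r}+\del{t})(ru)$. Along outgoing rays,
$\frac12(\del{r}-\del{t})(ru)$ then solves \eqref{asymp} up to an exponentially
small error, and so it stays bounded.

Most of these ideas are classical. Treating the spherical Laplacian as a source
for the radial wave equation goes back at least to John and Klainerman
\cite{JK}. Combining a slowly growing energy with integration along outgoing
rays is the scheme of \cite{LR2,KMS,Keir2}, and of these \cite{KMS} is closest
to our argument. Two observations make the proof short. First, outside the
light cone the incoming integration makes every commutator other than the
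rotations unnecessary. Second, the stability assumed in \cite{Keir2} follows
from boundedness by Gr\"onwall's inequality (Lemma \ref{stablem}). That lemma
keeps from \cite[\S 3.4]{OO} the idea of flowing back to the initial time, but
it does not differentiate the flow.

\subsection{Overview}
Section \ref{prelim} collects the only results that we quote: the Sobolev and
Moser inequalities and local existence for symmetric hyperbolic systems.
Section \ref{charsec} derives the transport equations and proves Lemma
\ref{stablem}. The theorem is proved in Section \ref{existsec}.

\section{Wave equations near spatial infinity}\label{prelim}

Unless we say otherwise, $C$ and the constants implied by $\lesssim$ depend
only on $F$, $R_0$, $C_0$ and $r_0$. Note that $1/r\leq1/q\lesssim1$ in
$M_{r_0}$.

\subsection{Norms on spheres}
On a compact $n$-manifold, with or without boundary, we have the Sobolev
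embedding $H^j\subset C^0$ for $j>n/2$ and, for integers $j\geq 0$, the Moser
inequality
\begin{equation*}
\norm{fg}_{H^j}\leq C\bigl(\norm{f}_{L^\infty}\norm{g}_{H^j}
+\norm{f}_{H^j}\norm{g}_{L^\infty}\bigr),
\end{equation*}
with $C$ depending on $j$ and the manifold; see
\cite[Ch.~13, Props.~2.4 and 3.7]{Taylor}.

Let $\Omega^\alpha$ denote a product of $|\alpha|$ of the rotation fields
$\Omega_{ij}=x_i\del{j}-x_j\del{i}$, and let
$\Delta_\omega=\sum_{i<j}\Omega_{ij}^2$. We use the $H^4(\Sbb^2)$ norm
\begin{equation*}
\norm{f}(t,r)=\biggl(\sum_{|\alpha|\leq4}\int_{\Sbb^2}
|\Omega^\alpha f(t,r\omega)|^2\,d\omega\biggr)^{1/2}.
\end{equation*}
On each sphere, the two inequalities above give
\begin{equation}\label{sphere}
\sum_{|\alpha|\leq2}|\Omega^\alpha f|\lesssim\norm{f}\AND
\norm{F(\partial u)}\lesssim
\Bigl(\sup_{\omega}|\partial u|\Bigr)\norm{\partial u}.
\end{equation}
The rotations commute with $\Box$, $\del{t}$ and $\del{r}$. Moreover,
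$[\Omega_{ij},\del{\mu}]$ is a constant coefficient vector field, so
$\sum_{|\alpha|\leq4}|\Omega^\alpha\partial u|^2$ and
$\sum_{|\alpha|\leq4}|\partial\Omega^\alpha u|^2$ are comparable.

\subsection{Local solutions}
For $1/r_0<r_1<r_2$ and $0\leq T\leq(r_2-r_1)/2$, consider the shells and the
compact regions
\begin{equation*}
A_t=\{r_1+t\leq r\leq r_2-t\},\qquad
D_T=D_T(r_1,r_2)=\{\,(t,x)\;|\;0\leq t\leq T,\ x\in A_t\,\}.
\end{equation*}
For $\phi\in C^1\cap H^2$, we integrate the identity
$\del{t}|\partial\phi|^2=2\operatorname{div}(\del{t}\phi\cdot\nabla\phi)
-2\del{t}\phi\cdot\Box\phi$ over $A_t$. The inner and outer boundaries carry
the fluxes
$|\partial\phi|^2\pm2\del{t}\phi\cdot\del{r}\phi\geq|(\del{t}\pm\del{r})\phi|^2$.
Dropping the inner one leaves the energy inequality
\begin{equation}\label{energy}
\frac{d}{dt}\int_{A_t}|\partial\phi|^2\,dx
+\int_{r=r_2-t}|(\del{t}-\del{r})\phi|^2\,dS
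\leq2\int_{A_t}|\partial\phi|\,|\Box\phi|\,dx.
\end{equation}
We call $u$ \textit{regular} if it is of class $C^5\cap H^7$, and we recall the
standard local theory in the following form.

\begin{lem}\label{loclem}
Let $(v,w)\in H^7(A_0)\times H^6(A_0)$ and $0<T<(r_2-r_1)/2$. Then \eqref{wave}
has at most one $C^2$ solution on $D_T$ with these data. Either there is a
regular solution on $D_T$, or there are a $T_*\in(0,T]$ and a solution, regular
on $D_{T'}$ for all $T'<T_*$, for which $\partial u$ is unbounded.
\end{lem}

\begin{proof}
In this proof, constants may depend on $D_T$. The difference $\phi$ of two
$C^2$ solutions has zero data, and $|\Box\phi|$ is bounded by a multiple of
$|\partial\phi|$. So $\phi=0$ by \eqref{energy} and Gr\"onwall's inequality.

In terms of $U=\partial u$, \eqref{wave} is the symmetric hyperbolic system
$\del{t}U_0=\sum_i\del{i}U_i-F(U)$, $\del{t}U_i=\del{i}U_0$, and $u$ is
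recovered as $v+\int_0^tU_0$. For data in $H^6(\Rbb^3)$, this system has a
solution in $\bigcap_{j\leq 6}C^j_tH_x^{6-j}$ for a time that depends only on
the norm of the data \cite[Ch.~16, \S1]{Taylor}. We therefore construct a
regular solution in steps, by extending $U(t)$ from $A_t$ to $\Rbb^3$, solving,
and restricting to $D_T$. The shells $A_t$, $t\leq T$, do not degenerate, so
their extension and Moser constants are uniform. Applying \eqref{energy} to
mollifications of the spatial derivatives of $u$ of order at most six gives
\begin{equation*}
\norm{U(t)}_{H^6(A_t)}\leq\norm{U(0)}_{H^6(A_0)}
\exp\Bigl(C\int_0^t\norm{U(\sigma)}_{L^\infty(A_\sigma)}\,d\sigma\Bigr).
\end{equation*}
Hence the step length is bounded below for as long as $U$ is bounded.
\end{proof}

\section{A characteristic formulation}\label{charsec}

\subsection{First order variables}
We set
\begin{equation*}
\xi=\tfrac12(\del{r}-\del{t})(ru)\AND\eta=\tfrac12(\del{r}+\del{t})(ru).
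\end{equation*}
Since $r^2\Box u=r(\del{r}^2-\del{t}^2)(ru)+\Delta_\omega u$ and $F$ is
quadratic, \eqref{wave} reads
\begin{equation}\label{transport}
2r(\del{r}+\del{t})\xi=2r(\del{r}-\del{t})\eta
=F(r\partial u)-\Delta_\omega u.
\end{equation}
Also $r\del{t}u=\eta-\xi$ and
$r\del{i}u=\omega_i(\xi+\eta-u)+\sum_j\omega_j\Omega_{ji}u$. By
\eqref{sphere}, it follows that
\begin{equation}\label{frame}
|r\partial u-L\otimes\xi|\lesssim|\eta|+\norm{u}.
\end{equation}

\subsection{The asymptotic equation}
If $\zeta(s)$ is a nonzero solution of \eqref{asymp}, then so is
$\lambda\zeta(\lambda s)$ for $\lambda>0$. Take $\lambda=R_0/(2|\zeta(0)|)$.
The bounded weak null condition then shows that every solution exists for
$s\geq0$ and satisfies
\begin{equation}\label{linbnd}
|\zeta(s)|\leq\kappa|\zeta(0)|,\qquad s\geq0,
\end{equation}
with $\kappa=2C_0/R_0\geq1$. This scaling argument is also used in
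\cite[Lemma 3.3]{OO}.

\begin{lem}\label{stablem}
Let $Q$ be a quadratic map of $\Rbb^N$ such that all solutions of
$\dot\zeta=Q(\zeta)$ satisfy \eqref{linbnd}. There is a $\mu_0>0$, depending
only on $\kappa$ and a bound for the coefficients of $Q$, with the following
property. If $0<\mu\leq\mu_0$ and $\xi\in C^1([0,S],\Rbb^N)$ satisfies
\begin{equation*}
|\xi(0)|\leq\mu\AND|\dot\xi-Q(\xi)|\leq\mu e^{-s/2},
\end{equation*}
then $|\xi|<6\kappa\mu$ on $[0,S]$.
\end{lem}

\begin{proof}
Choose $\mu_0$ so that $Q$ is $\frac14$-Lipschitz on the ball of radius
$11\kappa\mu_0$ about the origin. Suppose that $|\xi|$ first reaches
$6\kappa\mu$ at the time $s_1$. Solve $\dot\zeta=Q(\zeta)$ backwards from
$\zeta(s_1)=\xi(s_1)$. While $s\geq 0$ and $\zeta$ stays in the ball,
Gr\"onwall's inequality gives
\begin{equation*}
|\zeta(s)-\xi(s)|\leq\int_s^{s_1}e^{(\sigma-s)/4}\mu e^{-\sigma/2}\,d\sigma
\leq4\mu,
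\end{equation*}
and so $|\zeta|\leq10\kappa\mu$. Thus $\zeta$ stays in the ball down to $s=0$,
where $|\zeta(0)|\leq5\mu$. Now \eqref{linbnd} yields
$|\xi(s_1)|=|\zeta(s_1)|\leq5\kappa\mu$, a contradiction.
\end{proof}

\section{Existence}\label{existsec}

\begin{thm}\label{existthm}
Assume the bounded weak null condition, and let $r_0>0$. There is a
$\delta_0>0$ such that, if $0<\delta\leq\delta_0$ and
$(v,w)\in H^7_{\mathrm{loc}}(\Sigma_{r_0})\times
H^6_{\mathrm{loc}}(\Sigma_{r_0})$ satisfies
\begin{equation}\label{data}
r\norm{v}(r)+r^2\norm{(w,\nabla v)}(r)\leq\delta\quad\text{for all $r>1/r_0$,}
\end{equation}
then \eqref{wave} has a unique solution $u\in C^2(M_{r_0})$ with data $(v,w)$.
It obeys
\begin{equation}\label{bounds}
|\partial u|\lesssim\frac{\delta}{rq}\AND
|u|\lesssim\frac{\delta}{r}\Bigl(1+\log\frac rq\Bigr)\quad\text{in $M_{r_0}$.}
\end{equation}
\end{thm}

\begin{proof}
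By \eqref{sphere} and \eqref{data},
\begin{equation}\label{initial}
|u|+r|\partial u|+|\xi|+|\eta|\lesssim\delta/r\quad\text{at $t=0$.}
\end{equation}
Let $u$ be a regular solution on some $D_T(r_1,r_2)$ that satisfies
\begin{equation}\label{boot}
rq|\partial u|\leq\sqrt\delta\quad\text{in $D_T$.}
\end{equation}
In three steps we show that, for $\delta_0$ small,
\begin{equation}\label{improved}
rq|\partial u|\leq C_*\delta\quad\text{in $D_T$,}
\end{equation}
where $\delta_0$ and $C_*$ do not depend on $r_1$, $r_2$ or $T$.

\step{The energy estimate}
We claim that
\begin{equation}\label{ubnd}
\norm{u}\lesssim\delta r^{-1/4}q^{-3/4}\quad\text{in $D_T$.}
\end{equation}
For $t=0$ this is part of \eqref{data}. Otherwise, fix the sphere $(t,r)$, and
with it $q=r-t$. This sphere is the tip of the region $D_t(q,r+t)\subset D_T$,
whose slices are $A_\sigma=\{q+\sigma\leq|x|\leq r+t-\sigma\}$. Put
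\begin{align*}
g(\sigma)&=\norm{(\del{t}-\del{r})u}(\sigma,r+t-\sigma),\\
E(\sigma)&=\sum_{|\alpha|\leq4}\int_{A_\sigma}|\partial\Omega^\alpha u|^2\,dx
+\int_0^\sigma(r+t-\sigma')^2g(\sigma')^2\,d\sigma'.
\end{align*}
By \eqref{data},
$E(0)\lesssim\delta^2\int_q^\infty y^{-2}\,dy=\delta^2/q$. By \eqref{boot},
$|\partial u|\lesssim\sqrt\delta/(q+\sigma)$ on $A_\sigma$. We apply
\eqref{energy} to $\Box\Omega^\alpha u=\Omega^\alpha F(\partial u)$, sum over
$|\alpha|\leq4$, and use \eqref{sphere} on each sphere in $A_\sigma$. For small
$\delta_0$, this gives
\begin{equation*}
E'(\sigma)\leq\frac{C\sqrt\delta}{q+\sigma}E(\sigma)
\leq\frac{E(\sigma)}{2(q+\sigma)},
\quad\text{and hence}\quad
E(t)\lesssim\frac{\delta^2}{q}\Bigl(\frac rq\Bigr)^{1/2}.
\end{equation*}
Now integrate along the incoming cone. Since
$\int_0^t(r+t-\sigma)^{-2}\,d\sigma\leq1/r$, the Cauchy--Schwarz inequality
yields
\begin{equation*}
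\norm{u}(t,r)\leq\norm{v}(r+t)+\int_0^tg(\sigma)\,d\sigma
\leq\frac\delta r+\Bigl(\frac{E(t)}{r}\Bigr)^{1/2},
\end{equation*}
which proves \eqref{ubnd}.

\step{Incoming rays}
The incoming ray from $(0,(r+t)\omega)$ to a point $(t,r\omega)\in D_T$ lies in
$D_T$. At its points $(t',x')$ we have $|x'|\geq r$, and $q'=|x'|-t'$ runs
through $[q,r+t]\subset[q,2r]$. We integrate the equation for $\eta$ in
\eqref{transport} along this ray. By \eqref{sphere}, \eqref{initial},
\eqref{boot} and \eqref{ubnd},
\begin{equation*}
|\eta(t,r\omega)|\lesssim\frac\delta r+\frac1r\int_q^{2r}
\Bigl(\frac{\delta}{(q')^2}+\frac{\delta}{r^{1/4}(q')^{3/4}}\Bigr)\,dq'
\lesssim\frac\delta r.
\end{equation*}
Together with \eqref{frame} and \eqref{ubnd}, this shows that
\begin{equation}\label{good}
|r\partial u-L\otimes\xi|+|\Delta_\omega u|
\lesssim\frac\delta q\Bigl(\frac qr\Bigr)^{1/4}\quad\text{in $D_T$.}
\end{equation}

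\step{Outgoing rays}
Each point of $D_T$ is joined to $\{t=0\}$ inside $D_T$ by an outgoing ray, on
which $q$ and $\omega$ are constant. We parametrize it by $r=qe^{2s}$. Then
$s=0$ at $t=0$, $\frac{d}{ds}=2r(\del{r}+\del{t})$, and $(q/r)^{1/4}=e^{-s/2}$.
By \eqref{boot} and \eqref{good}, both $r\partial u$ and $L\otimes\xi$ lie in a
fixed ball, on which $F$ is Lipschitz. So \eqref{transport}, \eqref{initial}
and \eqref{good} give
\begin{equation*}
|\xi(0)|\leq\frac{C\delta}{q}\AND
\Bigl|\frac{d\xi}{ds}-Q_\omega(\xi)\Bigr|\leq\frac{C\delta}{q}e^{-s/2}.
\end{equation*}
If $Cr_0\delta_0\leq\mu_0$, then Lemma \ref{stablem} applies with
$\mu=C\delta/q$, uniformly in $\omega$, and yields $|\xi|\lesssim\delta/q$. By
\eqref{good}, this proves \eqref{improved}.

\step{Existence and decay}
Enlarge $C_*$ so that \eqref{initial} gives $rq|\partial u|\leq C_*\delta$ at
$t=0$, and shrink $\delta_0$ so that $C_*\sqrt{\delta_0}<1$. For the solution
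of Lemma \ref{loclem}, the quantity $\max_{D_{T'}}rq|\partial u|$ is continuous
in $T'$. It starts in $[0,C_*\delta]$, and we have shown that it takes no value
in $(C_*\delta,\sqrt\delta]$. It therefore never exceeds $C_*\delta$, and the
solution exists on $D_T(r_1,r_2)$ for every $T<(r_2-r_1)/2$. These regions
exhaust $M_{r_0}$, and the solutions agree on overlaps by uniqueness. We obtain
a unique $C^2$ solution on $M_{r_0}$ that satisfies the first bound in
\eqref{bounds}. The second follows from
\begin{equation*}
|u(t,x)|\leq|v(x)|+\frac{C_*\delta}{r}\int_0^t\frac{d\sigma}{r-\sigma}.
\qedhere
\end{equation*}
\end{proof}

\begin{rem}
The logarithm is needed even when $F=0$. The data $v=0$, $w=\delta r^{-2}$ have
the solution $u=\frac{\delta}{2r}\log\frac{r+t}{r-t}$.
\end{rem}

It remains to check that the data of \cite{OO} satisfy \eqref{data}. Fix
$\rho_0>0$ and an integer $m\geq1$, and set $r_0=\rho_0^m$. Let
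$\Sc=\mathbb{T}\times\Sbb^2$, where $\mathbb{T}$ is the circle with coordinate
$\rho\in[-3\rho_0,3\rho_0]$. In \cite[\S 3.2.1]{OO}, data are measured through
a field
$\mathring V=(\mathring V_0,\mathring V_1,\mathring V_\Lambda,\mathring V_4)$
on $\Sc$, with $\Lambda$ a one-form index on $\Sbb^2$, such that
\begin{equation}\label{Vdata}
\mathring V=\bigl(r\del{r}(rv)-r^2w,\;-r\del{r}(rv)-r^2w,\;
\sqrt2\,r\del{\Lambda}v,\;rv\bigr)\big|_{r=\rho^{-m}}
\quad\text{for $0<\rho<\rho_0$.}
\end{equation}

\begin{cor}\label{existcor}
Assume the bounded weak null condition. Let $k\geq5$ and $m\geq1$ be integers,
and let $\rho_0,z>0$. There is a $\delta>0$ such that, if \eqref{Vdata} holds
with $\mathring V\in H^{k+1}(\Sc)$ and $\norm{\mathring V}_{H^k(\Sc)}<\delta$,
then \eqref{wave} has a unique solution $u\in C^2(M_{r_0})$ with data $(v,w)$.
It satisfies \eqref{decay}, with constants that may also depend on $\rho_0$ and
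$z$.
\end{cor}

\begin{proof}
Solving \eqref{Vdata}, we find
\begin{gather*}
rv=\mathring V_4,\qquad
r^2w=-\tfrac12(\mathring V_0+\mathring V_1),\\
r^2\del{r}v=\tfrac12(\mathring V_0-\mathring V_1)-\mathring V_4,\qquad
r\del{\Lambda}v=\tfrac{1}{\sqrt2}\mathring V_\Lambda.
\end{gather*}
Hence $v,\nabla v,w\in H^6_{\mathrm{loc}}$, and the left side of \eqref{data}
is at most a multiple of
$\sup_\rho\norm{\mathring V(\rho,\cdot)}_{H^4(\Sbb^2)}$. By the Sobolev
inequality in $\rho$, this is at most a multiple of
$\norm{\mathring V}_{H^5(\Sc)}$. So Theorem \ref{existthm} applies. Finally,
the last expression in \eqref{decay} equals $(r+t)^{-1}(r/q)^z$, while
$r+t\leq2r$ and $1+\log(r/q)\leq(1+1/z)(r/q)^z$.
\end{proof}

This completes the proof of Theorem \ref{informalthm}.

\appendix

\section{The extended system}\label{extended}

The remaining assertions of \cite[Corollary 4.3]{OO} concern the
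\textit{extended system} defined in \cite[\S 3.2]{OO}. They too follow from an
energy estimate and Lemma \ref{stablem}. The unknown is a field
$V=(V_0,V_1,V_\Lambda,V_4)$ of $(\tau,\rho,\omega)\in(0,1]\times\Sc$. With
$\Pbb V=(0,V_1,V_\Lambda,V_4)$, the system has the form
\begin{multline}\label{ext}
B^0\del{\tau}V+\frac{\chi\rho}{m\tau}B^1\del{\rho}V
+\frac{1}{\tau^{1/2}}B^\Lambda\Dc_\Lambda V
=\frac{1}{2\tau}\bigl(B^0\Pbb V+V_1\mathbf e_4\bigr)+\mathcal CV\\
+\frac1\tau\bigl(G(\Pbb V)-2\chi\rho^mQ_\omega(V_0)\bigr)\mathbf e_0
+\frac{1}{\tau^{1/2}}H(V).
\end{multline}
Here $\Dc$ is the Levi-Civita connection of $\Sc$, and $\mathbf e_0$,
$\mathbf e_4$ mark the first and last components. The cut-off
$\chi(\rho)\geq0$ equals $1$ on $[-\rho_0,\rho_0]$ and is supported in
$(-2\rho_0,2\rho_0)$. Further,
\begin{equation*}
B^0=\operatorname{diag}(2-\tau,2-\tau,2-\tau,1),\qquad
B^1=\operatorname{diag}(\tau,\tau-2,(2-\tau)\mathtt q(\tau),0),
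\end{equation*}
with $-1\leq\mathtt q\leq0$. The $B^\Lambda$ are symmetric and covariantly
constant, and their last row and column vanish. The map $\mathcal C$ is linear,
and $G$ and $H$ are quadratic. The coefficients of $B^\Lambda$, $\mathcal C$,
$G$ and $H$ are smooth, and they and their spatial derivatives are bounded on
$(0,1]\times\Sc$. In this appendix, constants may also depend on $k$, $z$,
$\rho_0$, $m$ and $\chi$.

\begin{prop}
Assume the bounded weak null condition, and let $k\geq5$ and $\rho_0,z>0$.
There are $m\geq1$ and $\delta>0$ such that, for every
$\mathring V\in H^{k+1}(\Sc)$ with $\norm{\mathring V}_{H^3}<\delta$, the
system \eqref{ext} has a unique solution
$V\in C^0((0,1],H^{k+1})\cap C^1((0,1],H^k)$ with $V(1)=\mathring V$. It
satisfies
\begin{equation*}
\norm{V}_{L^\infty}\lesssim\delta\AND
\tau^{z}\norm{V}_{H^{k+1}}+\tau^{z-1/2}\norm{\Pbb V}_{H^k}
\lesssim\norm{\mathring V}_{H^{k+1}}.
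\end{equation*}
If $\mathring V$ and $u$ are also as in Corollary \ref{existcor}, then
$V_4=\tau^{1/2}ru$ on $M_{r_0}$, where $\tau=1-t/r$ and $\rho^m=r/(r^2-t^2)$.
\end{prop}

\begin{proof}
The system is symmetric hyperbolic. It therefore has a unique local solution,
which continues in $\tau>0$ while its $H^{k+1}$ norm stays bounded
\cite[Ch.~16, \S\S1--2]{Taylor}. Suppose that $|V|\leq\sqrt\delta$ on
$[\tau_1,1]\times\Sc$. Let $\gamma=\min\{z/2,1/8\}$ and
$W=\operatorname{diag}(1,1,1,\gamma^2)$. For $j\leq k+1$, we use the equivalent
$H^j$ norms given by
$|V|_j^2=\sum_{i\leq j}\int_\Sc\langle\Dc^iV,WB^0\Dc^iV\rangle$.

Differentiate \eqref{ext} and integrate by parts, noting that $WB^1=B^1$ and
$WB^\Lambda=B^\Lambda$. The contributions to $-\frac12\del{\tau}|V|_j^2$ are
bounded above as follows:
\begin{itemize}
\item the radial term by $C_1(m\tau)^{-1}|V|_j^2$, with $C_1$ independent of
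$m$;
\item the angular term, $\mathcal CV$ and $\del{\tau}B^0$ by
$C\tau^{-1/2}|V|_j^2$;
\item the singular linear term by
$(\frac\gamma4-\frac12)\tau^{-1}|\Pbb V|_j^2\leq0$, because
$2\gamma^2|V_1||V_4|\leq\gamma(|V_1|^2+\gamma^2|V_4|^2)$;
\item the quadratic terms by $C\sqrt\delta\,\tau^{-1}|V|_j^2$, by the Moser
inequality.
\end{itemize}
Choose an even $m$ with $C_1/m\leq\gamma/2$, and then $\delta$ with
$C\sqrt\delta\leq\gamma/2$. Gr\"onwall's inequality gives
\begin{equation}\label{extA}
|V|_j\lesssim\tau^{-\gamma}|\mathring V|_j.
\end{equation}
Next, apply $\Pbb$ to \eqref{ext}, which removes the $\mathbf e_0$ term. We
repeat the estimate at order $j-1$, now treating the angular term as a source:
\begin{equation*}
-\del{\tau}|\Pbb V|_{j-1}\leq
\frac{2\gamma-\frac12}{\tau}|\Pbb V|_{j-1}+\frac{C}{\tau^{1/2}}|V|_j.
\end{equation*}
By \eqref{extA},
$-\del{\tau}(\tau^{2\gamma-1/2}|\Pbb V|_{j-1})\lesssim
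\tau^{\gamma-1}|\mathring V|_j$, which is integrable. Thus
\begin{equation}\label{extB}
|\Pbb V|_{j-1}\lesssim\tau^{1/2-2\gamma}|\mathring V|_j.
\end{equation}

Taking $j=3$, the Sobolev inequality gives the pointwise bounds
$|V|+|\Dc V|\lesssim\delta\tau^{-1/8}$ and $|\Pbb V|\lesssim\delta\tau^{1/4}$.
Set $s=\frac12\log((2-\tau)/\tau)$, so that
$\del{s}=-\tau(2-\tau)\del{\tau}$ and $\tau\leq2e^{-2s}$. Since the first entry
of $B^1$ is $\tau$, the first row of \eqref{ext} implies
\begin{equation*}
|\del{s}V_0-2\chi\rho^mQ_\omega(V_0)|\lesssim\delta\tau^{1/4}
\lesssim\delta e^{-s/2}.
\end{equation*}
As $m$ is even, $\chi\rho^m\geq0$, so \eqref{linbnd} holds for the map
$2\chi\rho^mQ_\omega$. Lemma \ref{stablem} gives $|V_0|\lesssim\delta$, and
hence $|V|\lesssim\delta$, uniformly in $\tau_1$. For small $\delta$, this
improves the assumption $|V|\leq\sqrt\delta$. By continuity and \eqref{extA},
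the solution exists on $(0,1]$. The stated Sobolev bounds are \eqref{extA} and
\eqref{extB} with $j=k+1$.

For the last claim, note that $\chi=1$ on $M_{r_0}$. There \eqref{ext} is, by
its definition, the system \eqref{wave} written in the variables
\begin{equation*}
\Bigl(\frac{2q\xi}{2-\tau},\;-2\tau^{1/2}(r+t)\eta,\;
\mathtt p\,\tau^{1/2}\del{\Lambda}(ru),\;\tau^{1/2}ru\Bigr),
\qquad \mathtt p^2=\frac{1+\tau(2-\tau)^2}{2-\tau},
\end{equation*}
and these variables have the initial value \eqref{Vdata}. The radial
characteristic speeds $d\log\rho^m/d\tau$ are the eigenvalues of
$\tau^{-1}(B^0)^{-1}B^1$. They lie between $-1/\tau$ and $1/(2-\tau)$, which are
the speeds of the cones $r+t=\text{const}$ and $r-t=\text{const}$. So on each
$D_{(r_2-r_1)/2}(r_1,r_2)$, the boundary terms in the $L^2$ estimate for the
difference between $V$ and the displayed variables have the favorable sign.
The difference vanishes by Gr\"onwall's inequality.
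\end{proof}

\end{document}
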